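\documentclass[aps,twocolumn,prb]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Universal classification by the averaged magnetization of randomly placed magnetic impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A simulated film of dipole-coupled magnetic impurities was recently found to classify handwritten digits with up to 83\% accuracy from its spatially averaged magnetization.
We prove that the averaging itself sets no limit on the accuracy.
For four or more identical impurities, any positive damping and almost every arrangement, the Taylor coefficients of one averaged component with respect to the input field are linearly independent functions of time.
A linear readout of $P$ time samples therefore classifies any $P$ distinct nonblank images without error, at almost every field strength, and fewer samples cannot do so.
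At weak field the same film reproduces every polynomial classifier.
Without the long-range interaction even the exclusive-or of two distant pixels is impossible.
The results concern noiseless signals, and we give a lower bound on the precision that arbitrary labels require.
\end{abstract}

\maketitle

In reservoir computing (RC), a fixed dynamical system transforms the input and only a linear readout is trained \cite{Jaeger,Maass}.
Nanomagnets are attractive reservoirs because their dynamics is nonlinear and the dipole field couples them without wiring \cite{Nomura,Edwards,Chowdhury}.
Since reading every magnet is difficult, one would like to use a global signal, such as a resonance spectrum \cite{Gartside}, or many time samples of one signal \cite{Appeltant}.
Kamakura, Ohtsuki and Ohe \cite{KOO} simulated a film of randomly placed impurities, imprinted an image by a field pulse, and recorded only the averaged magnetization.
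They obtained 83\% accuracy on handwritten digits at the best concentration.
At half filling they obtained 70\% with the dipole-dipole interaction and about 35\% without it.
They attributed this to a conversion of the spatial pattern into a temporal one, but the simulations do not tell how complete the conversion is.

Two recent universality theorems come closest to this question.
(1) Terasaki \textit{et al.}\ \cite{Terasaki} proved universal approximation for a reservoir of macrospins.
However, the spins are read individually, and their number and the input duration tend to infinity.
(2) Ehlers \textit{et al.}\ \cite{Ehlers} proved universality, for time-series tasks, of one atom in front of a mirror, using nonresonant modes that all overlap with the detector.
Their theorem holds in the linear limit of the device, and the nonlinearity is supplied by a polynomial readout.

Here we prove that the conversion proposed in Ref.~\onlinecite{KOO} is complete.
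One fixed finite film, one averaged component and a linear readout suffice for any classification of images.
The impurities are identical, so their positions are the only disorder, and the coupling need not be weak.
The main step is to show that the positions alone make all odd-order mixing products of the spin-wave modes distinct and visible in the average.
We borrow three general ideas: matching Taylor coefficients by a readout \cite{Kim,Terasaki}, cyclic vectors of the evolution operator \cite{Koltai}, and interpolation by generic smooth features \cite{Huang,Madden}.
No simulations are used.

The system consists of $N$ identical pillars at positions $\mathbf r_i$ in the $xy$ plane.
Each carries a unit magnetization $\mathbf m_i$ with easy axis $z$.
We measure fields in units of the anisotropy field $H_K$, which includes shape anisotropy, and time in units of $(1+\alpha^2)/\gamma H_K$.
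The Landau-Lifshitz-Gilbert equation is then
\begin{align}
\dot{\mathbf m}_i&=-\mathbf m_i\times\mathbf h_i-\alpha\,\mathbf m_i\times(\mathbf m_i\times\mathbf h_i),\label{llg}\\
\mathbf h_i&=m_i^z\mathbf e_z-\sum_{j\ne i}\mathsf T(\mathbf r_i-\mathbf r_j)\mathbf m_j+u_i\mathbf e_x .\nonumber
\end{align}
The input field $u_i$ acts only during $-\tau\le t\le0$, and the film starts from the stationary state $\mathbf m_i=\mathbf e_z$.
The pillars have a convex cross section and do not touch.
Thus the allowed arrangements $r=(\mathbf r_1,\dots,\mathbf r_N)$ form an open set that is preserved by dilations $r\to Lr$, $L\ge1$.
We assume that $\mathsf T$ is symmetric, even and real analytic at allowed separations, that $\mathsf T^{xz}=\mathsf T^{yz}=0$, and that
\begin{equation}
\mathsf T(\mathbf r)=\kappa|\mathbf r|^{-3}\,[\,I-3\hat{\mathbf r}\hat{\mathbf r}^{T}+o(1)\,],\qquad|\mathbf r|\to\infty,
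\label{tail}
\end{equation}
with $\kappa>0$.
Point dipoles satisfy these assumptions.
So does the exact demagnetization tensor of square pillars, with or without an exponentially decaying exchange.

The output is the single component
\begin{equation}
y(t;u)=\frac1N\sum_{i}m_i^x(t)=\sum_{|n|\ \rm odd}y_n(t)\,u^n ,
\label{out}
\end{equation}
where $n$ is a multi-index and $|n|=\sum_in_i$.
The series converges for small $u$.
Only odd terms occur, because rotating all spins by $\pi$ about $z$ reverses both $u$ and $y$.
Equation (\ref{llg}) is an analytic equation on a compact manifold, so $y$ is analytic in $t$, $r$ and $u$ at all field strengths.
We continue it to $t<0$ by the free motion.

An image is a point $x\in[0,1]^K$, and we assume that each of the $K$ pixels covers at least one impurity.
An impurity under pixel $l$ receives $u_i=ax_l$, where $a$ is the field strength.
We write $Y(t;ax)$ for the resulting output.
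With a fixed $t_0\ge0$, each class score is
\begin{equation}
o(x)=\sum_{k=1}^{S}W_k\,Y(t_k;ax),\qquad t_k=t_0+k\Delta t .
\label{read}
\end{equation}

First, we show that the long-range interaction is necessary.

\begin{proposition}\label{xor}
Replace $\mathsf T$ by an exchange coupling between neighbors only.
If no connected cluster of impurities meets both of two given pixels, then no affine readout of the averaged magnetization computes their exclusive-or.
This holds for any number of samples of all three components.
\end{proposition}

\begin{proof}
Fix the other pixels and set the two pixels to $0$ or $1$.
The output is a sum over clusters, each depending on at most one of the two pixels.
Hence $o_{00}+o_{11}=o_{01}+o_{10}$, and $o$ cannot be positive at $00,11$ and negative at $01,10$.
\end{proof}

With the interaction (\ref{tail}), no such relation survives.

\begin{theorem}\label{main}
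Let $N\ge4$ and $\alpha,\kappa,\tau>0$.
For Lebesgue-almost every allowed arrangement, the functions $y_n(t)$, $|n|$ odd, are linearly independent on every open time interval.
\end{theorem}

The conclusion thus holds with probability one whenever the positions have a joint probability density, at any concentration.
Below, a set is called discrete if it has finitely many points in every bounded interval.

\begin{theorem}\label{class}
Fix an arrangement for which the conclusion of Theorem~\ref{main} holds.

(a) Let $x^{(1)},\dots,x^{(P)}$ be distinct nonzero images.
For all $a>0$ outside a discrete set, and then all $\Delta t>0$ outside a discrete set, the $P\times P$ matrix $Y(t_k;ax^{(l)})$ is invertible.
Hence $S=P$ samples realize any labeling without error.

(b) Let $d$ be odd and
\begin{equation}
S=S_d=\sum_{j=1,3,\dots,d}\binom{K+j-1}{j}.
\end{equation}
For all $\Delta t>0$ outside a discrete set and every odd polynomial $F$ of degree at most $d$, there are weights $W_k(a)$ such that
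\begin{equation}
\max_{x\in[0,1]^K}|o(x)-F(x)|=O(a^2),\qquad a\to0 .
\label{approx}
\end{equation}

Neither number of samples can be reduced.
\end{theorem}

Part (a) is not restricted to weak fields, so it includes pulses that reverse impurities.
To prove Theorem~\ref{main}, we study the linear modes, the nonlinearity of one impurity, and their combination in a dilute film.
Analyticity then removes the diluteness.

The linear modes of a dilute film are governed by the matrix
\begin{equation}
D_{ii}=\sum_{j\ne i}g_{ij},\qquad D_{ij}=\tfrac12g_{ij}\quad(i\ne j),
\label{D}
\end{equation}
where $g_{ij}=|\mathbf r_i-\mathbf r_j|^{-3}$.
For $N\ge2$ it is positive definite, since its quadratic form is $\sum_{i<j}g_{ij}(\zeta_i^2+\zeta_i\zeta_j+\zeta_j^2)$.
Let $\mu_k$ and $v_k$ be its eigenvalues and real orthonormal eigenvectors, and define the overlaps
\begin{equation}
O_n=\sum_{i}\prod_{k}v_k(i)^{n_k}.
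\end{equation}
We call an arrangement $j$-\emph{regular} if the numbers $n\cdot\mu$ with $|n|=j$ are distinct and all $O_n$ with $|n|=j$ are nonzero.

\begin{lemma}\label{reg}
Let $j$ be odd.
Almost every arrangement of $N$ points is $j$-regular if $N\ge4$, and also if $N=3$ and $j\ge3$.
\end{lemma}

\begin{proof}
\textit{Step 1: a polynomial criterion.}
For a complex square matrix $X$, let $\mathcal L=\sum_i(X\zeta)_i\,\partial/\partial\zeta_i$ act on the homogeneous polynomials of degree $j$.
Let $\Gamma_j(X)$ be the determinant of $E,\mathcal LE,\mathcal L^2E,\dots$ in this space, where $E=\sum_i\zeta_i^j$.
It is a homogeneous polynomial in the entries of $X$.
If $X$ is diagonalizable, put $\zeta=\sum_kz_kv_k$.
Then $\mathcal Lz^n=(n\cdot\mu)z^n$ and $E=\sum_n(j!/n!)O_nz^n$.
By the Vandermonde formula, $\Gamma_j(X)\ne0$ is equivalent to the two conditions of $j$-regularity.
The function $\Gamma_j(D(r))$ is analytic on the connected set of configurations of distinct points.
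It therefore suffices to show that it is not identically zero.

\textit{Step 2: adding a point.}
We go from $N$ to $N+1$ points.
For $N=2$, take any pair and consider only $j\ge3$.
The modes are $v_\pm\propto(1,\pm1)$.
For $N\ge3$, take by induction an arrangement that is $j$-regular for all odd $j$, with $j=1$ exempted if $N=3$.
If $N=3$, choose the triangle scalene.
In every case:

(i) No nonzero integer vector $c$ satisfies $\sum_kc_k=\sum_kc_k\mu_k=0$.

(ii) At some site all the $v_k$ are nonzero.

\noindent
Both are clear for $N=2$.
For $N\ge3$, (i) follows by writing $c=n-n'$ with $|n|=|n'|\ge3$ odd, and (ii) follows from $O_n\ne0$ for an $n$ with all entries positive.

Couple a new site $0$ by $g_{0i}=sb_i$, with $b\in\mathbb C^N$ and $s$ small.
At $s=0$ the eigenvalues $\mu_1,\dots,\mu_N,0$ are simple.
Put $R_k=\sum_{l\ne k}v_lv_l^T/(\mu_l-\mu_k)$, and list the new site last.
Up to $O(s^2)$, uniformly for bounded $b$, the perturbed modes are
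\begin{align}
\mu_k'&=\mu_k+s\sum_ib_iv_k(i)^2,\qquad \mu_0'=s\sum_ib_i,\nonumber\\
v_k'&=\Bigl(v_k-sR_k\,{\rm diag}(b)\,v_k,\ \frac{s\,b\cdot v_k}{2\mu_k}\Bigr),\label{pert}\\
v_0'&=\bigl(-\tfrac s2D^{-1}b,\ 1\bigr).\nonumber
\end{align}
Call $Q(b)$ \emph{good} if it is a nonzero constant or a product of homogeneous polynomials, each nonzero at some coordinate vector $e_l$.
Every nonzero linear form is good.
We claim that each of the finitely many quantities that $j$-regularity requires to be nonzero has the form
\begin{equation}
s^{h}\,[\,Q(b)+O(s)\,],\qquad h\ge0,\quad Q\ \text{good}.
\label{form}
\end{equation}

\textit{Step 3: frequencies.}
Consider $c_0\mu_0'+\sum_kc_k\mu_k'$, where the integers are not all zero and $c_0+\sum_kc_k=0$.
If $\sum_kc_k\mu_k\ne0$, then (\ref{form}) holds with $h=0$.
Otherwise $c_0\ne0$ by (i).
The first-order term is then the linear form $\sum_ib_i[c_0+\sum_kc_kv_k(i)^2]$.
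At $b=\mathbf 1=(1,\dots,1)$ it equals $(N-1)c_0\ne0$.

\textit{Step 4: overlaps.}
Let the old modes have exponents $n$ and the new mode exponent $\nu$.
Since $|n|+\nu=j$ is odd, $\nu\ne|n|$.
The new site contributes $O(s^{|n|})$ to the overlap, and the old sites contribute $O(s^\nu)$.

If $\nu>|n|$, the new site dominates, and $Q=\prod_k(b\cdot v_k/2\mu_k)^{n_k}$ is good.

If $1\le\nu<|n|$, the old sites dominate, and
\[
Q=(-\tfrac12)^\nu\sum_i\omega_i\,(D^{-1}b)_i^\nu,\qquad \omega_i=\prod_kv_k(i)^{n_k}.
\]
Here $\omega\ne0$ by (ii).
The matrix with entries $[(D^{-1})_{il}]^\nu$ is positive definite by the Schur product theorem.
It cannot annihilate $\omega$, so $Q(e_l)\ne0$ for some $l$.

If $\nu=0$, the overlap tends to the old $O_n$, which can vanish in only two cases.

The first is $N=2$ with $n_-$ odd.
Up to $O(s^2)$ and normalization, the modes on the old sites are $(1,\theta)$ and $(\theta,-1)$, where $\theta=1+s(b_2-b_1)/g_{12}$.
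The new site contributes $O(s^3)$.
The overlap is therefore
\[
\theta^{n_-}-\theta^{n_+}+O(s^2)=s(n_--n_+)\frac{b_2-b_1}{g_{12}}+O(s^2),
\]
and $n_-\ne n_+$ because their sum is odd.

The second is $N=3$, $j=1$, with a mode satisfying $\mathbf 1\cdot v_k=0$.
By (\ref{pert}), its new overlap is
\[
s\sum_ib_iv_k(i)\Bigl[\frac1{2\mu_k}-(R_k\mathbf 1)_i\Bigr]+O(s^2).
\]
In a scalene triangle the three numbers $(D\mathbf 1)_i=\frac32\sum_{l\ne i}g_{il}$ are distinct.
The vector $v_k$ is orthogonal to $\mathbf 1$ and to $D\mathbf 1$.
Hence $v_k\propto\mathbf 1\times D\mathbf 1$, which has no zero entry.
If the linear form above vanished, we would have $R_k\mathbf 1=\mathbf 1/2\mu_k$.
Applying $D-\mu_k$ would give $D\mathbf 1=3\mu_k\mathbf 1$, a contradiction.
This proves (\ref{form}).

\textit{Step 5: realizing the couplings by a position.}
Write the old positions as complex numbers $\xi_i$.
On the half-planes ${\rm Re}\,\xi,\,{\rm Re}\,\eta>\max_i{\rm Re}\,\xi_i$, define with principal branches
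\begin{equation}
g_{0i}=(\xi-\xi_i)^{-3/2}(\eta-\bar\xi_i)^{-3/2}.
\end{equation}
For $\eta=\bar\xi$ this is the coupling to a real point at $\xi$.
The determinant $\Gamma_j$ is holomorphic in $(\xi,\eta)$.
If it vanished for all $\eta=\bar\xi$, it would vanish identically, so one nonzero value at any $(\xi,\eta)$ is enough.

Let $\eta\to+\infty$ and $s=\eta^{-3/2}$.
Then $b$ tends to the vector $b(\xi)$ with entries $(\xi-\xi_i)^{-3/2}$.
No good $Q$ vanishes identically on this curve.
Indeed, take a homogeneous factor that is nonzero at $e_l$, and continue $\xi$ toward $\xi_l$ along a path avoiding the other points.
Along it $b(\xi)/b_l(\xi)\to e_l$, so the factor is eventually nonzero.
We can therefore fix $\xi$ at which all of the finitely many $Q(b(\xi))$ are nonzero.
By (\ref{form}) and Step 1, $\Gamma_j\ne0$ for large $\eta$.
\end{proof}

Next we show that one impurity already generates every odd order.
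Put $\psi=m^x+\ii m^y$ and $\lambda=\ii-\alpha$.

\begin{lemma}\label{single}
Near $\mathbf e_z$, the free motion of an isolated impurity is
\begin{equation}
\psi=\sum_{l\ge0}f_l\,w^{l+1}\bar w^{\,l},\qquad\dot w=\lambda w,
\label{one}
\end{equation}
where $f_0=1$ and all $f_l\ne0$.
\end{lemma}

\begin{proof}
In polar angles, $\dot\vartheta=-\alpha\sin\vartheta\cos\vartheta$ and $\dot\varphi=\cos\vartheta$.
Define $w$ by $|w|=\tan\vartheta$ and
\[
\arg w=\varphi-\alpha^{-1}\ln\frac{1+\sqrt{1+|w|^2}}2 .
\]
Differentiation gives $\dot w=\lambda w$, and
\[
\psi=\frac{w}{\sqrt{1+|w|^2}}\Bigl(\frac{1+\sqrt{1+|w|^2}}2\Bigr)^{\ii/\alpha}.
\]
We use the identity \cite{GKP}
\[
\sum_{l\ge0}\binom{2l+\beta}{l}\zeta^l=\frac1{\sqrt{1-4\zeta}}\Bigl(\frac2{1+\sqrt{1-4\zeta}}\Bigr)^{\beta}
\]
with $\zeta=-|w|^2/4$ and $\beta=-\ii/\alpha$.
It gives $f_l=(-1/4)^l\binom{2l-\ii/\alpha}{l}$.
Every factor in the numerator of this binomial coefficient has imaginary part $-1/\alpha\ne0$.
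\end{proof}

We now combine the two ingredients.

\begin{lemma}\label{dilute}
Let $d$ be odd, and let $r$ be $j$-regular for all odd $j\le d$.
For the arrangement $Lr$ with $L$ large enough, the functions $y_n$ with odd $|n|\le d$ are linearly independent.
\end{lemma}

\begin{proof}
Put $\epsilon=\kappa/L^3$, and use $(\psi_i,\bar\psi_i)$ as coordinates near the initial state.
Linearizing (\ref{llg}) with (\ref{tail}) gives
\begin{equation}
\dot\psi=\lambda\,(\psi-\epsilon D\psi-\epsilon C\bar\psi-u),
\label{lin}
\end{equation}
up to $o(\epsilon)$ in the coefficients.
Here $D=D(r)$, $C_{ii}=0$ and $C_{ij}=\frac32g_{ij}e^{2\ii\phi_{ij}}$, with $\phi_{ij}$ the bond angle.
At $\epsilon=0$ the eigenvalues are $\lambda$ and $\bar\lambda\ne\lambda$.
The term $C$ connects these two eigenspaces and does not contribute at first order, and $D$ has a simple spectrum.
Degenerate perturbation theory thus gives the eigenvalues
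\begin{equation}
\lambda_k=\lambda(1-\epsilon\mu_k)+o(\epsilon)
\end{equation}
and their conjugates, with eigenvectors tending to $(v_k,0)$ and $(0,v_k)$.

Put $\Lambda_{pq}=\sum_k(p_k\lambda_k+q_k\bar\lambda_k)$.
For large $L$, these exponents are distinct for $|p|+|q|\le d$.
If $(|p|,|q|)\ne(|p'|,|q'|)$, their limits differ, because $\lambda$ and $\bar\lambda$ are linearly independent over the reals.
Otherwise
\[
\Lambda_{pq}-\Lambda_{p'q'}=-\epsilon\,[\lambda(p-p')\cdot\mu+\bar\lambda(q-q')\cdot\mu]+o(\epsilon).
\]
By $d$-regularity, the bracket vanishes only for $(p,q)=(p',q')$.

We next use Poincar\'e's normal form \cite{Arnold}.
If the divisors $\Lambda_{pq}-\lambda_k$ and $\Lambda_{pq}-\bar\lambda_k$ are nonzero for $2\le|p|+|q|\le d$, there is a unique change of variables of degree at most $d$, with linear part given by the eigenvectors, that turns the free motion into $\dot z_k=\lambda_kz_k+O(|z|^{d+1})$.
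Its coefficients are found recursively by dividing by these divisors.
Here the real parts of the divisors tend to $-\alpha(|p|+|q|-1)\ne0$.
The coefficients therefore converge as $L\to\infty$ to those of the uncoupled film.
By uniqueness, the limit is (\ref{one}) at each site, with $w_i=\sum_kz_kv_k(i)$.

Let $z(u)$ be the state at the end of the pulse.
For each fixed $t$,
\begin{equation}
y=\sum_{|p|+|q|\le d}c_{pq}\,e^{\Lambda_{pq}t}\,z(u)^p\,\bar z(u)^q+O(|u|^{d+1}).
\label{koop}
\end{equation}
For $|p|=l+1$ and $|q|=l$, Lemma~\ref{single} and regularity give
\begin{equation}
\lim_{L\to\infty}c_{pq}=\frac{f_l}{2N}\,\frac{(l+1)!\,l!}{p!\,q!}\,O_{p+q}\ne0 .
\label{cpq}
\end{equation}
Moreover $z(u)=Bu+O(|u|^2)$.
Integrating (\ref{lin}) over the pulse shows that $(Bu)_k\to\chi\,v_k\cdot u$, where $\chi=1-e^{\lambda\tau}\ne0$.

For each $n$ with odd $|n|\le d$, fix a splitting $n=p+q$ with $|p|=|q|+1$.
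The polynomial $(Bu)^p(\bar Bu)^q$ tends to a nonzero multiple of $\prod_k(v_k\cdot u)^{n_k}$.
For large $L$, those with $|n|=j$ thus form a basis of the homogeneous polynomials of degree $j$.

Suppose now that $\sum_n\beta_ny_n(t)=0$, and let $j$ be the largest $|n|$ with $\beta_n\ne0$.
Let $\ell$ be the linear functional on power series with $\ell(u^n)=\beta_n$, and apply it to (\ref{koop}).
Since the exponents are distinct, (\ref{cpq}) forces $\ell(z^p\bar z^q)=0$ for every chosen splitting.
For $|n|=j$, the series $z^p\bar z^q$ starts with $(Bu)^p(\bar Bu)^q$, and $\ell$ ignores higher degrees.
So $\ell$ vanishes on a basis in degree $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G_d(r)$ be the determinant of the Gram matrix $\int_0^1y_ny_{n'}\,dt$, with $|n|,|n'|\le d$ odd.
It is analytic on the allowed arrangements.
Regularity is invariant under dilation.
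By Lemma~\ref{reg}, almost every ray $\{Lr:L>0\}$ is $j$-regular for all odd $j$.
The allowed part of such a ray is a half-line, on which $G_d$ is analytic and, by Lemma~\ref{dilute}, nonzero far out.
So $G_d$ has only countably many zeros on it.
Fubini's theorem in polar coordinates shows that the zero set of $G_d$ is null, and so is the union of these sets over $d$.
By analyticity in $t$, independence on one interval implies independence on every interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
We first note that if $\Phi_1,\dots,\Phi_S$ are linearly independent analytic functions on $\mathbb R$, then $\det[\Phi_l(t_0+k\Delta t)]$ vanishes only for a discrete set of $\Delta t$.
To see this, change basis so that $\Phi_l\sim(t-t_0)^{\nu_l}$ with distinct $\nu_l$.
The determinant is analytic in $\Delta t$, with leading term $\Delta t^{\sum_l\nu_l}\det[k^{\nu_l}]$.
The last determinant is nonzero, since by Descartes' rule a nonzero polynomial with at most $S$ terms cannot vanish at $1,\dots,S$.

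(b) Write $Y(t;ax)=\sum_na^{|n|}Y_n(t)x^n$.
Since every pixel covers an impurity, the $Y_n$ are sums of the $y_{n'}$ over disjoint nonempty sets of indices.
They are therefore linearly independent.
Outside a discrete set of $\Delta t$, the $S_d\times S_d$ matrix $Y_n(t_k)$ with odd $|n|\le d$ is invertible.
For $F=\sum_nF_nx^n$, solve
\begin{equation}
\sum_kW_kY_n(t_k)=a^{-|n|}F_n .
\end{equation}
Then $W_k=O(a^{-d})$, while the Taylor remainder of $Y$ is $O(a^{d+2})$ uniformly in $x$.
This gives (\ref{approx}).

(a) The $2P$ points $\pm x^{(l)}$ are distinct.
Interpolating on them and taking odd parts, we find odd polynomials with $F_l(x^{(l')})=\delta_{ll'}$.
By (b), for small $a$ there are $P$ readouts whose values on the images form a matrix close to the identity.
Hence the $P$ traces $Y(\,\cdot\,;ax^{(l)})$ are linearly independent for small $a$.
Their Gram determinant is analytic in $a\in\mathbb R$, so they are independent outside a discrete set of $a$.
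The first paragraph now gives the invertibility.

If $S<P$, the feature vectors obey a nontrivial linear relation with coefficients $c_l$.
Then no readout has the sign of $c_l$ on every image with $c_l\ne0$.
If $S<S_d$, the readouts lie in a space of dimension less than $S_d$.
They cannot all be close to the $S_d$ monomials, since linear independence is an open condition.
\end{proof}

We now apply these results to digit recognition.
By Theorem~\ref{class}(a), $1600$ samples of one component fit any labels on $1600$ distinct images, the size of the training set in Ref.~\onlinecite{KOO}.
The samples can lie in any prescribed window.
With $S<P$ samples, applying (a) to all subsets of size $S$ puts the feature vectors in general position.
The film then realizes exactly $2\sum_{l<S}\binom{P-1}{l}$ two-class labelings, which is Cover's maximum for any $S$ features \cite{Cover}.

Part (b) concerns unseen images as well.
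Add one reference pixel held at $1$.
Every polynomial of degree at most $d$ in the other pixels is then the restriction of a homogeneous polynomial of odd degree $d$.
For small $a$, the film therefore makes the same decision as any given polynomial classifier on any finite test set without ties.
For $28\times28$ images, $785$ samples reproduce every affine classifier, and $d=5$ covers the quartic support vector machine.
LeCun \textit{et al.}\ \cite{LeCun}, training on the full MNIST set, reported test accuracies of 88\% and 98.9\% for these two classifiers.
Given the same input images, suitable readout weights inherit these accuracies.
More generally, any continuous function on $[0,1]^K$ that vanishes at $0$ extends to an odd function on $[0,1]^K\cup[-1,0]^K$.
By the Weierstrass theorem and (b), it is a uniform limit of readouts of one and the same film.

Some disorder is essential.
If the arrangement is invariant under $\mathbf r\to-\mathbf r$, then a field pattern and its half-turn give identical outputs, because $\mathsf T$ is even.
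A completely filled square film has this defect, which is consistent with the optimum at 90\% filling found in Ref.~\onlinecite{KOO}.
On the other hand, the theorems tolerate additional terms.
Add to $\mathbf h_i$ a perpendicular bias field, or an exchange field on a fixed set of bonds.
Each $G_d$ is analytic in the strength of the added term and nonzero at strength zero.
So, for an arrangement as in Theorem~\ref{class}, both theorems persist for all but countably many strengths.

The remaining cost is precision.
Let $\Omega$ bound the components of the right-hand side of (\ref{llg}), at $u=0$, for complex $\mathbf m_i$ with all $|m_i^{x,y,z}|\le2$.
For a window of length $t_w$ in $t\ge0$, define $\rho>1$ by $\rho-\rho^{-1}=4/\Omega t_w$.

\begin{proposition}\label{prec}
For any arrangement, any $a$ and any $P\ge2$ images, there are labels $\sigma_l=\pm1$ with the following property.
Every readout that uses samples in the window and satisfies $\sigma_lo(x^{(l)})\ge1$ for all $l$ has
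\begin{equation}
\sum_k|W_k|\ge\tfrac14(\rho-1)\rho^{P-2}.
\end{equation}
\end{proposition}

\begin{proof}
By Picard iteration in complex time, each trace is analytic and bounded by $2$ in the strip $|{\rm Im}\,t|<1/\Omega$.
The strip contains the Bernstein ellipse of the window with parameter $\rho$.
A function bounded by $M$ and analytic in this ellipse is within $2M\rho^{-n}/(\rho-1)$ of a polynomial of degree at most $n$ on the window \cite{Trefethen}.
Take $n=P-2$ and put $\delta=4\rho^{2-P}/(\rho-1)$.
The $P$ approximating polynomials are linearly dependent.
Hence $|\sum_lc_lY(t;ax^{(l)})|\le\delta$ on the window, for some real $c$ with $\sum_l|c_l|=1$.
Choosing $\sigma_lc_l=|c_l|$ gives $1\le\sum_lc_lo(x^{(l)})\le\delta\sum_k|W_k|$.
\end{proof}

Thus, in a fixed window, the worst labeling needs a number of measured digits that grows at least linearly with $P$.
Our theorems establish what a noiseless readout can represent.
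They do not predict the validation accuracy reached by gradient descent with $300$ features, and they do not decide whether a particular lattice arrangement, such as those simulated in Ref.~\onlinecite{KOO}, is exceptional.

In summary, we have proved that almost every film of four or more identical dipole-coupled impurities is a universal classifier when only one component of its averaged magnetization is read linearly.
The random positions separate the mixing products of the modes and make them visible, and the damped precession of each impurity supplies all odd orders of nonlinearity.
The numbers of time samples in Theorem~\ref{class} are the smallest possible.
Improving the accuracy of such a device is therefore a matter of sampling, precision and training, and does not require a spatially resolved measurement in principle.

\end{document}
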